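\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\Ctot}{\mathcal{C}_{\mathit{tot}}}
\newcommand{\CBN}{\mathcal{C}_{\mathit{BN}}}
\newcommand{\Cf}{\mathcal{C}_{\mathit{ftot}}}
\newcommand{\CfBN}{\mathcal{C}_{\mathit{fBN}}}
\newcommand{\BN}{\mathit{BN}}
\newcommand{\Cr}{\mathfrak{C}}
\newcommand{\Ed}{\mathfrak{E}}
\newcommand{\Gen}{\mathfrak{G}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ol}{\overline}

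\begin{document}

\title{Untwisting the perturbed geometric spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarkar, Seed and Szab\'o combined the Bar-Natan complex and Szab\'o's geometric complex into one complex over $\F[H,W]$. We prove that it becomes isomorphic to the Bar-Natan complex once $W/H$ is adjoined to the ground ring. Consequently all of their $s$-invariants equal Rasmussen's, which settles the problem left at the end of their paper. We then extract from the same complex a family of concordance homomorphisms that does go beyond Rasmussen's invariant.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kh} over $\F$ has two well-known combinatorial deformations. Bar-Natan's \cite{BN,Tur}, like Lee's \cite{Lee}, leads to Rasmussen's invariant $s$ \cite{Ras,LS}. Szab\'o's \cite{Sz} conjecturally computes the Heegaard Floer homology of the branched double cover. Sarkar, Seed and Szab\'o \cite{SSS} built a link invariant $\Ctot$ over $\F[H,W]$ that specializes to both. They computed its homology after inverting $H$, and defined four-ball genus bounds $s^\U_*$ indexed by certain subsets $\U$ of the plane. They identified $s^\U_*$ with $s$ for one particular $\U$, and asked for a knot on which some $s^\U_*$ differs from $s$. Since then, Saltz has studied basepoint actions and mutation for Szab\'o's complex \cite{Sal}, and Truong and Zhang have extended the $s^\U_*$ to annular links \cite{TZ}. To our knowledge the question has remained open.

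We show that there is no such knot, as a consequence of a chain-level strengthening of the localization theorem of \cite{SSS}. Section~\ref{sec:background} fixes notation. The isomorphism is constructed in Section~\ref{sec:construction}, and its first consequences are drawn in Section~\ref{sec:properties}. Section~\ref{sec:concordance} treats concordance invariants, old and new.

\subsection*{Construction} (Theorem~\ref{thm:main}) For every decorated link diagram we construct a bigraded isomorphism of chain complexes
\[
\CBN\otimes\F[Z]\;\cong\;\Ctot\otimes_{\F[H,W]}\F[H,Z],\qquad W=HZ .
\]
The variable $H$ is not inverted, so the isomorphism retains all $H$-torsion and both filtrations. It also respects the reduced subcomplexes.

\subsection*{Properties}
\begin{itemize}[leftmargin=*]
\item (Proposition~\ref{prop:properties}) The bifiltered complex $\Ctot/\{H=W=1\}$ is isomorphic to the bifiltered Bar-Natan complex. Szab\'o's differential $\dd_2$ on Khovanov homology is a commutator with the Bar-Natan differential $\hh_1$.
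\item (Theorem~\ref{thm:upright}) For every knot and every centered upright set $\U$, all three versions of $s^\U_*$ equal $s$.
\item (Propositions~\ref{prop:new} and~\ref{prop:942}) The complex $\Ctot$ yields concordance homomorphisms $s_\lambda$, $0\le\lambda\le1$, with $s_0=s$ and $|s_\lambda|\le 2g_4$. On the connected sum of $n$ copies of $9_{42}$ every $s^\U_*$ vanishes, while $|s_1|=2n$.
\end{itemize}
Only the last example depends on a machine computation, which is due to Seed \cite{Seed}.

\subsection*{Motivation} The Bar-Natan differential is linear over a polynomial ring with one variable for each edge of the diagram. The total differential is not. Seed \cite{Seed} and Saltz \cite{Sal} corrected the individual basepoint maps to chain maps of Szab\'o's complex, but the corrected maps commute only up to homotopy. We make them commute strictly, one edge at a time. The complex then splits into eigenspaces, as in the work of Lee, Turner, and Bar-Natan and Morrison \cite{Lee,Tur,BNM}. What is left of the higher differentials is a cochain on the cube. It is removed using contractibility of the cube, the device used for edge assignments in \cite{ORS}.

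The definition of $s_\lambda$ follows the pattern of $\Upsilon$ \cite{OSS} and its relatives \cite{LL,Bal}. Other homomorphisms beyond $s$ are known, from different constructions; see \cite{Bal,ISST,Lip}. We do not compare $s_\lambda$ with them.

\section{Background}\label{sec:background}

We follow \cite{SSS}, whose statements are cited with the numbering of the arXiv version. Put $R=\F[H]$.

\begin{enumerate}[label=(X-\arabic*),leftmargin=*]
\item $D$ is a decorated link diagram with crossing set $\Cr$ and edge set $\Ed$. A component without crossings counts as one edge. For $u\subseteq\Cr$, the resolution $D_u$ uses the $1$-resolution at the crossings in $u$. Each resolution of a crossing consists of two \emph{strands}. We identify a circle of $D_u$ with its set of edges, and call any set of edges arising in this way a \emph{loop}.

\item A \emph{generator} $w$ over $u$ is a square-free monomial in the circles of $D_u$, and $1_u$ is the empty monomial. The \emph{color} of $w$ is the union in $\Ed$ of the circles appearing in it. The gradings are $\gr_h=|u|-n_-$ and $\gr_q=n_+-2n_-+|u|+|D_u|-2\deg w$, where $|D_u|$ is the number of circles. The generators span the $\F$-vector space $\Cx$, and we put $\Lambda=\Cx\otimes R$. An $R$-linear operator is \emph{triangular} if it sends generators over $u$ to combinations of generators over vertices $v\supseteq u$. Its \emph{diagonal part} consists of the terms with $v=u$.

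\item\label{X:BN} Let $P=R[X_r:r\in\Ed]$. Let $I_u$ be the ideal generated by all $X_r^2+HX_r$, and by $X_r+X_{r'}$ for $r,r'$ on the same circle of $D_u$. The part of $\Lambda$ over $u$ is $V(u)=P/I_u$. We write $x_r$ for this action of $X_r$, and $\Lambda_{\BN}$ for the resulting $P$-module. The Bar-Natan differential $\delta_{\BN}$ is the sum of commuting $P$-linear saddle maps. A merge at $c$ sends $1_u$ to $1_{u\cup c}$. A split sends it to $(X_r+X_{r'}+H)1_{u\cup c}$, where $r,r'$ lie on the two new circles. Let $S_{u,v}\colon V(u)\to V(v)$ be the composite of the saddle maps, for $u\subseteq v$.

\item\label{X:h} For $c\in\Cr$, let $h_c$ be Szab\'o's edge homotopy. It changes the resolution at $c$ from $0$ to $1$. It either merges two circles of the monomial into a circle of the monomial, or splits a circle not in the monomial into two such circles. On all other generators it is zero. Thus it preserves colors. The $h_c$ commute and square to zero, and $\hh_k=\sum_{|F|=k}h_F$, where $h_F=\prod_{c\in F}h_c$ \cite[Lemma~3.8]{SSS}.

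\item\label{X:d} Szab\'o's map $\dd_k$ has bidegree $(k,2k-2)$ and counts connected configurations of $k$ arcs, of Types A--E. It acts as the identity on passive circles \cite{Sz}, \cite[Section~2]{SSS}. In Types A and C no active circle appears in either monomial. Types B and D are their duals, up to mirroring. In these all active circles appear, and each active starting circle carries at least two ends of arcs. So Types A--D preserve colors.

In Type E there is one active starting circle missing from the starting monomial, and one active ending circle present in the ending monomial. These two circles are called special. Each arc either merges into the special circle a starting circle that meets no other arc, or splits off an ending circle that meets no other dual arc. To state the orientation condition, call a strand \emph{positive} if it carries the head of the arc (in the $0$-resolution) or the tail of the dual arc (in the $1$-resolution). Call the other strands \emph{negative}. Look at the strand of the special starting circle at each merge, and of the special ending circle at each split. These strands must be all positive or all negative. (Compare \cite[Section~4]{Seed}. The opposite convention for dual arcs would change nothing below.)

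\item\label{X:tot} The variables $H$ and $W$ have bigradings $(0,-2)$ and $(-1,-2)$. The complex $\Ctot$ is $\Cx\otimes\F[H,W]$ with differential $\sum_{k\ge1}W^{k-1}(\dd_k+H\hh_k)$, which squares to zero by \cite[Proposition~3.4]{SSS}. Setting $W=0$ gives $\CBN=(\Lambda,\delta_{\BN})$. With $\dd=\sum\dd_k$ and $\hh=\sum\hh_k$, put $\Cf=(\Cx,\dd+\hh)$ and $\CfBN=(\Cx,\dd_1+\hh_1)$. For a basepoint on the edge $r$, the \emph{minus subcomplex} is spanned by the generators whose color contains $r$.
\end{enumerate}

\section{Construction}\label{sec:construction}

\begin{theorem}\label{thm:main}
Let $Z$ have bigrading $(-1,0)$, and make $\F[H,Z]$ an $\F[H,W]$-algebra by $W\mapsto HZ$. For every decorated link diagram there is a bigraded isomorphism of chain complexes over $\F[H,Z]$,
\[
\Psi\colon\CBN\otimes\F[Z]\longrightarrow\Ctot\otimes_{\F[H,W]}\F[H,Z].
\]
It is the identity modulo $Z$, and it identifies the minus subcomplexes for every position of the basepoint.
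\end{theorem}

The proof comes at the end of the section. Powers of $Z$ can be recovered from $\gr_h$, so we set $Z=1$. The total differential then becomes the operator $\delta$ on $\Lambda$ given by
\[
\Id+\delta=\phi+\partial,\qquad \phi=\prod_{c\in\Cr}(\Id+Hh_c),\qquad \partial=\sum_{k\ge 1}H^{k-1}\dd_k .
\]
We seek a triangular, $\gr_q$-preserving map with diagonal part $\Id$ that intertwines $\delta_{\BN}$ and $\delta$.

We first rewrite the Type-E terms. For an edge $r$, let $n_r$ multiply a generator by $H$ if its color contains $r$, and by $0$ otherwise. For a loop $z$, let $\mu_z$ send a generator $w$ over $u$ to $zw$ if $z$ is a circle of $D_u$ not appearing in $w$, and to $0$ otherwise. If $z$ contains exactly two of the four half-edges at a crossing, they form a strand of one of its resolutions. Let $\Cr_z^+$ and $\Cr_z^-$ be the sets of crossings where this strand is positive and negative, respectively. Define
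\[
e_z^\pm=g_z^\pm\,\mu_z\,g_z^\pm,\qquad g_z^\pm=\prod_{c\in\Cr_z^\pm}(\Id+Hh_c).
\]
Every term of $e_z^\pm$ enlarges the color by exactly $z$.

\begin{lemma}\label{lem:initial}
The operator $\partial+H^{-1}\sum_z(e_z^++e_z^-)$ preserves colors. For all loops $z,z'$ and edges $r$,
\[
\phi e_z^+\phi=e_z^-,\qquad [e_z^+,e_{z'}^-]=0,\qquad \Big[\partial,\sum_{z\ni r}e_z^\pm\Big]=0 .
\]
\end{lemma}

\begin{proof}
Expand $e_z^\pm=\sum_{A,B\subseteq\Cr_z^\pm}H^{|A|+|B|}h_B\mu_zh_A$. In a non-zero term, the arcs in $A$ split off distinct circles that are not in the monomial, leaving $z$. The arcs in $B$ then merge into $z$ distinct circles that are in the monomial. The terms with $A=B=\varnothing$ cancel in $e_z^++e_z^-$. By \ref{X:d} the others are exactly the Type-E terms, each occurring once, with $z$ the common part of the two special circles. This proves the first claim.

If $z$ misses $c$, then $h_c$ commutes with $\mu_z$. If $z$ contains all four half-edges at $c$, then $h_c\mu_z=\mu_zh_c=0$. So conjugating $\mu_z$ by $\phi$ is the same as conjugating it by $g_z^+g_z^-$, and $\phi e_z^+\phi=e_z^-$.

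If $z$ and $z'$ meet, both products of $e_z^+$ and $e_{z'}^-$ vanish, by considering colors. If they are disjoint, each crossing of $\Cr_z^+$ either lies in $\Cr_{z'}^-$ or is missed by $z'$, and symmetrically. Hence $e_z^+=g\mu_zg$ and $e_{z'}^-=g\mu_{z'}g$ for the same involution $g$, namely the product of the $\Id+Hh_c$ over $\Cr_z^+\cup\Cr_{z'}^-$. So they commute.

Finally, add a kink on $r$ whose $0$-resolution creates a small circle. Decorate it so that the other strand of that resolution has sign $\pm$. Consider the generators where the kink is $1$-resolved, or where the small circle is in the monomial. They span a subcomplex for the operator $\partial$ of the new diagram, consisting of two copies of $(\Lambda,\partial)$. Only Type E contributes to the map between the copies, so that map is $\sum_{z\ni r}e_z^\pm$. Since $\dd^2=0$, it commutes with $\partial$.
\end{proof}

For one choice of sign, and $H=1$, the sum $\sum_{z\ni r}e_z^\pm$ is Seed's chain map $\mathbf P$ \cite[Section~4]{Seed}. Its description by a small circle is in \cite{Sal}.

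We will modify these operators edge by edge, keeping $\delta$ fixed. For $S\subseteq\Ed$, let $\Gen^S$ be the set of generators whose color misses $S$, and let $\Gamma^S$ be its $R$-span. Commuting operators $\rho_r$ $(r\in\Ed)$ with $\rho_r^2=H\rho_r$ give a decomposition
\[
\Lambda[H^{-1}]=\bigoplus_{\gamma\subseteq\Ed}\Lambda(\gamma),
\]
where $\rho_r$ acts on $\Lambda(\gamma)$ by $H$ if $r\in\gamma$, and by $0$ otherwise. An operator has \emph{type $z$} if it maps $\Lambda(\gamma)$ to $\Lambda(\gamma\cup z)$ when $\gamma\cap z=\varnothing$, and kills the other summands. The commutator of such an operator with $\rho_r$ is $H$ times the operator if $r\in z$, and zero otherwise.

\begin{definition}\label{def:frame}
Let $O\subseteq\Ed$. An \emph{$O$-frame} consists of a grading $\wt$ on $\Lambda$, called the weight, and triangular operators $\Phi$, $d$, $\rho_r$ $(r\in\Ed)$ and $E_z^\pm$ ($z$ a loop) on $\Lambda$, satisfying (F-1)--(F-6) below. We write $E_{(r)}^\pm=\sum_{z\ni r}E_z^\pm$.
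\begin{enumerate}[label=(F-\arabic*),leftmargin=*]
\item $(\gr_q,\wt)$ is a bigrading in which $H$ has degree $(-2,1)$. A generator in $\Gen^O$ over $u$ is homogeneous of weight $-|u|$. The operators $\Phi,d,\rho_r,E_z^\pm$ have degrees $(0,0)$, $(0,-1)$, $(-2,1)$, $(-2,0)$, and $\Phi+d=\Id+\delta$.
\item The $\rho_r$ commute and $\rho_r^2=H\rho_r$. After inverting $H$, the image of $\rho_r$ is spanned by the generators whose color contains $r$. The diagonal part of $\Phi$ is $\Id$. The diagonal part of $\rho_r$ over $u$ is $x_r$ if the circle of $D_u$ through $r$ meets $O$, and $n_r$ otherwise.
\item $\Phi$ has type $\varnothing$. The operator $E_z^\pm$ has type $z$, and vanishes if $z$ meets $O$. Moreover $d=d_\varnothing+H^{-1}\sum_z(E_z^++E_z^-)$, with $d_\varnothing$ of type $\varnothing$.
\item $\Phi E_z^+\Phi=E_z^-$, $\ [E_z^+,E_{z'}^-]=0$, and $[d,E_{(r)}^\pm]=0$.
\item On $\Gamma^O$, the operators $d$ and $E_z^-$ are $\partial$ and $e_z^-$, followed by deletion of the terms whose color meets $O$.
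\end{enumerate}

Sorting $(\Phi+d)^2=\Id$ by weight gives $\Phi^2=\Id$ and $d^2=[\Phi,d]=0$. By (F-3), the $\rho_q$ with $q\in O$ commute with all operators of the frame. We let $P_O=R[X_q:q\in O]$ act through them. For each $u$, choose one edge of $O$ on each circle of $D_u$ that meets $O$. Let $\mathcal M_u$ be the set of square-free monomials in the corresponding variables. By (F-2), the elements $mw$, for $w\in\Gen^O$ over $u$ and $m\in\mathcal M_u$, form a homogeneous $R$-basis of $\Lambda$, related to the basis of generators by a triangular matrix. Call $\mathcal S\subseteq\Gen^O$ \emph{flat} if $P_O\mathcal S$ is spanned by the $mw$ with $w\in\mathcal S$.
\begin{enumerate}[label=(F-\arabic*),leftmargin=*,start=6]
\item For every $S\supseteq O$, the set $\Gen^S$ is flat, and $P_O\Gamma^S$ is preserved by $\Phi$ and by all $\rho_r$.
\end{enumerate}
\end{definition}

We use two tests for flatness. First, the $mw$ with $w\in\mathcal S$ span a direct summand of $\Lambda$. So $\mathcal S$ is flat exactly when $P_O\mathcal S$ has the same rank as this summand. Second, write $\mathcal S_{>u}$ for the elements of $\mathcal S$ over vertices strictly containing $u$. Since $P_O=(I_u\cap P_O)\oplus R\mathcal M_u$, descending induction on $u$ shows that $\mathcal S$ is flat exactly when
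\begin{equation}\label{eq:flat}
(I_u\cap P_O)\,w\subseteq P_O\,\mathcal S_{>u}\quad\text{for all $u$ and all $w\in\mathcal S$ over $u$.}
\end{equation}

By Lemma~\ref{lem:initial}, the operators $\phi,\partial,n_r,e_z^\pm$ form a $\varnothing$-frame, with every generator over $u$ in weight $-|u|$.

Now fix an $O$-frame and an edge $p\notin O$. Put $O'=O\cup\{p\}$ and $E=E_{(p)}^-$. For $S\supseteq O'$, let $\Gen_1^S$ be the set of generators $x_pw$, where $w\in\Gen^S$ and the circle through $p$ misses $O$. Let $\Gamma_1^S$ be its span. Put
\[
\Lambda_0=P_O\Gamma^{O'},\qquad \Lambda_1=P_O\Gamma_1^{O'}.
\]

\begin{lemma}\label{lem:split}
For $S\supseteq O'$, we have $E\Gamma^S=\Gamma_1^S$, and $\Gen_1^S$ is flat. We have $\Lambda=\Lambda_0\oplus\Lambda_1$, and the projections are triangular and homogeneous. Furthermore:
\begin{enumerate}[label=(\alph*)]
\item $\Phi$ preserves $\Lambda_0$, and $d$ preserves $\Lambda_1$.
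\item If $p\in z$, then $E_z^-\Lambda\subseteq\Lambda_1$ and $E_z^-\Phi\Lambda_1=0$.
\item Each $\rho_r$, and each $E_z^\pm$ with $p\notin z$, preserves both summands.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F-5), each $E_z^-$ with $p\in z$ maps $\Gamma^S$ into $\Gamma_1^S$. If $w\in\Gen^S$ and the circle through $p$ misses $O$, then $Ew$ is $x_pw$ plus terms over larger vertices. Hence $E\Gamma^S=\Gamma_1^S$. For such a $w$ over $u$, and $f\in I_u\cap P_O$, flatness of $\Gen^S$ gives
\[
fEw=Efw\in E\big(P_O\Gen^S_{>u}\big)\subseteq P_O(\Gen_1^S)_{>u}.
\]
So $f\cdot(x_pw)$ lies in the last module too, and $\Gen_1^S$ is flat by \eqref{eq:flat}.

The set $\Gen^O$ is the disjoint union of the flat sets $\Gen^{O'}$ and $\Gen_1^{O'}$. So $\Lambda_0$ and $\Lambda_1$ are spanned by complementary parts of the basis $\{mw\}$. This gives the decomposition and the claim about the projections.

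Part (a) follows from (F-6) and (F-5), because $\partial$ never shrinks a color. The first half of (b) follows from (F-5), since $\Lambda=P_O\Gamma^O$. In particular $\Lambda_1=E\Lambda$. So $\rho_p=H$ on $\Lambda_1$ and on $\Phi\Lambda_1$, which gives the second half.

The operator $\rho_r$ preserves $\Lambda_0$ by (F-6). It preserves $\Lambda_1=E\Lambda$ by (b), because $[\rho_r,E]=H\sum_{z\ni p,r}E_z^-$. If $p\notin z$, then $E_z^-$ preserves both summands by (F-5). Finally, $E_z^+=\Phi E_z^-\Phi$ preserves $\Lambda_0$, and it preserves $\Lambda_1$ because it commutes with $E$.
\end{proof}

Call a submodule $L\subseteq\Lambda[H^{-1}]$ \emph{admissible} for a frame if it is preserved by all $\rho_r$ and all $E_z^+$. Its \emph{support} is the set of $\gamma$ with $L\cap\Lambda(\gamma)\neq0$.

\begin{proposition}\label{prop:step}
An $O$-frame determines an $O'$-frame. If $L$ is admissible for the first, then there is an admissible $L'$ for the second that contains $L\cap\Gamma^{\Ed}$ and whose support is contained in that of $L$.
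\end{proposition}

\begin{proof}
We write operators as block matrices for $\Lambda_0\oplus\Lambda_1$, inverting $H$ when needed. By Lemma~\ref{lem:split}(a),
\[
\Phi=\begin{pmatrix}\Phi_{00}&\Phi_{01}\\0&\Phi_{11}\end{pmatrix},\qquad
d=\begin{pmatrix}d_{00}&0\\d_{10}&d_{11}\end{pmatrix}.
\]
Let $\wt'$ be $\wt$ on $\Lambda_0$ and $\wt+1$ on $\Lambda_1$, and exchange the off-diagonal blocks:
\[
\Phi'=\begin{pmatrix}\Phi_{00}&0\\d_{10}&\Phi_{11}\end{pmatrix},\qquad
d'=\begin{pmatrix}d_{00}&\Phi_{01}\\0&d_{11}\end{pmatrix}.
\]
Then $\Phi'+d'=\Id+\delta$, and $\Phi'$ and $d'$ have new weights $0$ and $-1$. The diagonal part of $\Phi'$ is $\Id$, since $\Phi'+\Phi$ is the commutator of $\delta$ with the projection to $\Lambda_1$.

Put $K=E\Phi=\Phi E_{(p)}^+$. It maps $\Lambda$ into $\Lambda_1$ and kills $\Lambda_1$, so $T=\Id+H^{-1}K$ is an involution of $\Lambda[H^{-1}]$. Define
\begin{equation}\label{eq:rho}
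\rho_r'=T\rho_rT=\rho_r+\sum_{z\ni p,r}E_z^-\Phi .
\end{equation}
For $p\in z$ put $F_z^\pm=0$, and for $p\notin z$ put
\[
F_z^\pm=\begin{pmatrix}(E_z^\pm)_{00}&0\\0&(E_z^\mp)_{11}\end{pmatrix}.
\]
Finally define $E_z'^{\pm}=TF_z^\pm T$. We check the axioms.

\emph{The operators $\rho_r'$.} By \eqref{eq:rho} and Lemma~\ref{lem:split}, $\rho'_r$ preserves $\Lambda$, is triangular, and has new weight $1$. It equals $\rho_r$ if $r\in O$. It has the same image as $\rho_r$ after inverting $H$, because $T$ preserves that image. For $z$ missing $O$, the diagonal part of $E_z^-$ is $\mu_z$, by (F-5) and $P_O$-linearity. Since $n_r+\mu_z=x_r$ over any vertex where $z$ is the circle through $r$, axiom (F-2) follows.

We have $\rho_p'=\rho_p+E\Phi$. By (F-3) and (F-4),
\[
[d,\rho_p]=E_{(p)}^++E_{(p)}^-=[\Phi,E\Phi],\qquad [\Phi,\rho_p]=[d,E\Phi]=0 .
\]
So $\rho_p'$ commutes with $\Phi'+d'$. Being homogeneous for $\wt'$, it commutes with $\Phi'$ and $d'$ separately.

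\emph{Types.} For an operator $A$ preserving $\operatorname{im}\rho_p$, let $\ol A$ be its block-diagonal part for the decomposition $\ker\rho_p\oplus\operatorname{im}\rho_p$. The assignment $A\mapsto\ol A$ is multiplicative, and $\ol T=\Id$. The operators $T\Phi'T$ and $Td'T$ commute with $\rho_p$, so they equal $\ol{\Phi'}$ and $\ol{d'}$. Now
\[
\ol d=d_\varnothing+H^{-1}\sum_{z\not\ni p}(E_z^++E_z^-),
\]
so $\ol d_{10}=(d_\varnothing)_{10}$ by Lemma~\ref{lem:split}(c). Thus
\begin{equation}\label{eq:conj}
T\Phi'T=\begin{pmatrix}\Phi_{00}&0\\ \ol d_{10}&\Phi_{11}\end{pmatrix},\qquad
Td'T=\begin{pmatrix}\ol d_{00}&\Phi_{01}\\0&\ol d_{11}\end{pmatrix}.
\end{equation}
The first matrix has type $\varnothing$ for the $\rho_r$. The second is an operator of type $\varnothing$ plus $H^{-1}\sum_z(F_z^++F_z^-)$. Conjugating back by $T$ gives (F-3).

\emph{Relations.} Block by block, $[F_z^+,F_{z'}^-]=0$. Fix $r$, and write $A^\pm=\ol{E_{(r)}^\pm}$ and $F^\pm=\sum_{z\ni r}F_z^\pm$. Then $A^\pm$ is block-diagonal, and $F^\pm$ has blocks $A^\pm_{00}$ and $A^\mp_{11}$. The relations $[\ol d,A^\pm]=0$ and $\Phi A^\pm=A^\mp\Phi$ give
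\[
\ol d_{ij}A^\pm_{jj}=A^\pm_{ii}\ol d_{ij},\qquad \Phi_{ij}A^\pm_{jj}=A^\mp_{ii}\Phi_{ij}\qquad(i,j\in\{0,1\}).
\]
Inserting these in \eqref{eq:conj}, we get
\[
[Td'T,F^\pm]=0,\qquad (T\Phi'T)F^-=F^+(T\Phi'T).
\]
The component of type $z$ in the second equation gives $\Phi'E_z'^{+}\Phi'=E_z'^{-}$. This proves (F-4).

\emph{The operators $E_z'^{\pm}$ preserve $\Lambda$.} For $p\notin z$ we have
\[
F_z^-K=E_z^+E\Phi=EE_z^+\Phi=KE_z^-=KF_z^- .
\]
The first equality holds because $K$ has image in $\Lambda_1$, and the last because $K$ kills $\Lambda_1$. So $E_z'^{-}=F_z^-$, which preserves $\Lambda$, is triangular, and has the required bidegree. The same then holds for $E_z'^{+}=\Phi'E_z'^{-}\Phi'$. This completes (F-1). On $\Gamma^{O'}\subseteq\Lambda_0$, the operators $d'$ and $E_z'^{-}$ are $d$ and $E_z^-$ followed by projection to $\Lambda_0$. This gives (F-5).

\emph{Flatness.} Let $S\supseteq O'$ and $N=P_O\Gamma^S$. Since $N$ is preserved by $\rho_p$ and $\Phi$,
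\[
P_{O'}\Gamma^S=N+\rho_p'N=N+EN=P_O\Gamma^S\oplus P_O\Gamma_1^S .
\]
Both $\Gen^S$ and $\Gen_1^S$ are flat for the old frame. In passing from $O$ to $O'$, the set $\mathcal M_u$ doubles in size if the circle through $p$ misses $O$, and keeps its size otherwise. So the rank test shows that $\Gen^S$ is flat for the new frame.

The operators $\Phi'$ and $\rho_r'$ are $P_{O'}$-linear, so it remains to see that they map $\Gamma^S$ into $P_{O'}\Gamma^S$. For $w\in\Gamma^S$ we have $\Phi'w=\Phi w+d_{10}w$, where $\Phi w\in N$, and $d_{10}w\in\Gamma_1^S$ by (F-5) and Lemma~\ref{lem:initial}. By \eqref{eq:rho}, $\rho_r'w\in N+P_O\Gamma_1^S$. This proves (F-6).

\emph{Admissible submodules.} Put
\[
L'=T\big((L\cap\Lambda_0[H^{-1}])\oplus(\Phi L\cap\Lambda_1[H^{-1}])\big).
\]
The module $\Phi L$ is preserved by the $\rho_r$ and the $E_z^-$, and has the same support as $L$. So $TL'$ is preserved by the $\rho_r$ and the $F_z^+$. Thus $L'$ is admissible, with support inside that of $L$. If $v\in L\cap\Gamma^{\Ed}$, then $v\in\Lambda_0$ and $Kv=\Phi E_{(p)}^+v\in\Phi L\cap\Lambda_1$. Hence $Tv\in TL'$, that is, $v\in L'$.
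\end{proof}

Order the edges, and apply Proposition~\ref{prop:step} repeatedly to the initial frame. For the rest of the section, $\Phi$, $d$ and $X_r=\rho_r$ refer to the resulting $\Ed$-frame. Thus $\Lambda$ is a $P$-module generated by the $1_u$, and $\Phi$ and $d$ are $P$-linear. We write $v_\gamma$ for the component of $v$ in $\Lambda(\gamma)$.

We next identify this module. At a crossing $c$, each strand of the $0$-resolution joins the two strands of the $1$-resolution. Choose one strand of the $0$-resolution. Let $c_+$ and $c_-$ be the edges of its two half-edges, lying on the positive and negative strands of the $1$-resolution, respectively.

\begin{lemma}\label{lem:relation}
If $c\notin u$ and $\gamma$ contains exactly one of $c_+$ and $c_-$, then $(1_u+X_{c_+}h_c1_u)_\gamma=0$.
\end{lemma}

\begin{proof}
Let $L_\pm\subseteq\Lambda[H^{-1}]$ be spanned by the generators over vertices not containing $c$, together with the generators whose color contains $c_\pm$. None of these has a color containing $c_\mp$ but not $c_\pm$.

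The operators $e_z^\pm$ preserve $L_\pm$. Indeed, consider a term $h_B\mu_zh_A$ that changes the resolution at $c$. If $c\in A$, then $c_\pm\in z$. If $c\in B$, then $h_c$ merges two circles of the monomial. In both cases the final color contains $c_\pm$.

Hence $L_+$ and $\phi L_-$ are admissible for the initial frame. They contain $1_u$ and $(\Id+Hh_c)1_u$, respectively, and these vectors lie in $\Gamma^{\Ed}$. Apply Proposition~\ref{prop:step} at every edge. If $c_-\in\gamma$ and $c_+\notin\gamma$, we get $(1_u)_\gamma=0$, and here $X_{c_+}$ acts by $0$. If $c_+\in\gamma$ and $c_-\notin\gamma$, we get $(1_u+Hh_c1_u)_\gamma=0$, and here $X_{c_+}$ acts by $H$.
\end{proof}

Let $Q_\gamma$ be the set of $u$ for which $\gamma$ is a union of circles of $D_u$. If non-empty, it is a face of the cube. Its free directions are the crossings whose four half-edges all lie in $\gamma$, or all lie outside $\gamma$. By (F-2) and triangularity, the $(1_u)_\gamma$ with $u\in Q_\gamma$ form a basis of $\Lambda(\gamma)$. For the same reason, a combination of generators over vertices containing $u$ has zero $\gamma$-component unless some $v\supseteq u$ lies in $Q_\gamma$. Define
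\[
\widehat 1_u=\sum_{F\subseteq\Cr\setminus u}\Big(\prod_{c\in F}X_{c_+}\Big)h_F1_u .
\]
Here $h_F1_u=1_{u\cup F}$ if all the saddles from $u$ to $u\cup F$ are splits, and $h_F1_u=0$ otherwise.

\begin{lemma}\label{lem:scalar}
The rule $1_u\mapsto\widehat1_u$ defines a triangular, $\gr_q$-preserving $P$-module isomorphism $\Theta\colon\Lambda_{\BN}\to\Lambda$ with diagonal part $\Id$. There are scalars $a(u,v)\in\F$, equal to $1$ when $|v\setminus u|=1$, such that
\[
\Theta^{-1}\delta\,\Theta=\sum_{u\subsetneq v}a(u,v)S_{u,v}.
\]
\end{lemma}

\begin{proof}
We claim that $(\widehat1_u)_\gamma=0$ if $u\notin Q_\gamma$. We may assume that some $v\supseteq u$ lies in $Q_\gamma$. At some crossing $c$, a strand of $D_u$ has exactly one half-edge in $\gamma$. Necessarily $c\in v\setminus u$, and $\gamma$ contains exactly one of $c_\pm$. In the sum defining $\widehat1_u$, pair each $F\not\ni c$ with $F\cup c$. Each pair has zero $\gamma$-component by Lemma~\ref{lem:relation}, proving the claim.

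It follows that $I_u\widehat1_u=0$, so $\Theta$ is well defined. It is triangular with diagonal part $\Id$, and hence invertible. It preserves $\gr_q$. It also preserves weights, if $f1_u\in\Lambda_{\BN}$ is given weight $\deg f-|u|$, where $H$ and the $X_r$ have degree one.

Consider $\Theta^{-1}\Phi\Theta$. Its component $V(u)\to V(v)$ sends $1_u$ to some $f1_v$. Put $k=|v\setminus u|$. If $f1_v\neq0$, the weight forces $\deg f=k$, and then $\gr_q$ forces all $k$ saddles to be splits. In that case
\[
V(v)\cong V(u)[Y_c:c\in v\setminus u]/(Y_c^2+HY_c),\qquad Y_c=X_{c_+}+X_{c_-}\in I_u .
\]
By $P$-linearity, $f1_v$ is killed by every $Y_c$. So it is a multiple of $\prod_c(Y_c+H)1_v=S_{u,v}1_u$. By degree, the component is $0$ or $S_{u,v}$.

Now consider $d$. By (F-5),
\[
d1_u=\sum_v b(u,v)H^{|v\setminus u|-1}1_v ,
\]
where $b(u,v)$ is the coefficient of $1_v$ in $\dd1_u$. By $\gr_q$, this coefficient vanishes unless exactly $|v\setminus u|-1$ of the saddles are splits.

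Fix $\gamma$ with $Q_\gamma\ne\varnothing$. If $u\in Q_\gamma$ and $u\subseteq v\notin Q_\gamma$, then $(1_v)_\gamma=0$. The face $Q_\gamma$ is the cube of a split diagram $D'\sqcup D''$, where $D'$ is made of the edges in $\gamma$. So, in the basis $(1_u)_\gamma$, the operator $d$ on $\Lambda(\gamma)$ is the operator $\partial$ of $D'\sqcup D''$, with all terms of non-empty color deleted. In the same basis, the map $(1_u)_\gamma\mapsto(\widehat1_u)_\gamma$ is the operator $\phi$ of $D'$.

These two operators commute. Indeed, only connected configurations contribute to $\partial$, so it is the sum of the operators $\partial$ of $D'$ and $D''$, and each of these commutes with the operator $\phi$ of $D'$. Therefore
\[
d(\widehat1_u)_\gamma=\sum_{v\in Q_\gamma}b(u,v)H^{|v\setminus u|-1}(\widehat1_v)_\gamma\qquad(u\in Q_\gamma).
\]
In $\Lambda_{\BN}$, the map $S_{u,v}$ sends $(1_u)_\gamma$ to $H^j(1_v)_\gamma$, where $j$ is the number of splits, and $(1_v)_\gamma=0$ if $v\notin Q_\gamma$. As $\gamma$ is arbitrary, $\Theta^{-1}d\,\Theta=\sum b(u,v)S_{u,v}$.

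Since $\delta=\Id+\Phi+d$, the operator $\Theta^{-1}\delta\,\Theta$ has the stated form. Finally, $\delta$ has no diagonal part, so conjugation by $\Theta$ does not change its terms with $|v\setminus u|=1$. Those terms form $\delta_{\BN}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal A$ be the incidence algebra over $\F$ of the poset of subsets of $\Cr$. Its elements are the functions on faces of the cube. The assignment $a\mapsto\sum a(u,v)S_{u,v}$ is an algebra homomorphism. It is injective, since $S_{u,v}$ is non-zero on the eigenspace for $\gamma=\varnothing$. Let $\epsilon\in\mathcal A$ be the indicator function of the one-dimensional faces, which maps to $\delta_{\BN}$. Then $[\epsilon,\cdot\,]$ is the cellular coboundary of $[0,1]^{\Cr}$.

The element $a$ of Lemma~\ref{lem:scalar} satisfies $a^2=0$. Suppose that $a=\epsilon+a_k+\cdots$, where $a_k$ is supported on faces of dimension $k\ge2$ and the omitted terms on larger faces. Then $[\epsilon,a_k]=0$. The cube is contractible, so $a_k=[\epsilon,\psi]$ for some $\psi$ supported on faces of dimension $k-1$. Conjugation by $1+\psi$ removes $a_k$, and otherwise changes $a$ only on larger faces. After finitely many steps $a$ becomes $\epsilon$.

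Composing these conjugations with $\Theta$ gives a triangular, $\gr_q$-preserving, $P$-linear isomorphism $\Psi\colon(\Lambda_{\BN},\delta_{\BN})\to(\Lambda,\delta)$ with diagonal part $\Id$. After inverting $H$, it carries the image of $x_r$ to the image of $\rho_r$. By (F-2), it therefore preserves the span of the generators whose color contains $r$. Write $\Psi=\sum_k\Psi_k$, where $\Psi_k$ raises $\gr_h$ by $k$. Then $\sum_kZ^k\Psi_k$ is the required isomorphism.
\end{proof}

\section{Properties}\label{sec:properties}

For a knot with orientations $\pm o$, the homology of $\CfBN$ has a basis $g_{\BN}(\pm o)$ in homological grading zero \cite{Tur}. The homology of $\Ctot/\{H=1\}$ has classes of homological grading zero that reduce to these at $W=0$. Their images at $W=1$ are the generators $g(\pm o)$ of $H_*(\Cf)$ \cite[Proposition~5.4]{SSS}.

\begin{proposition}\label{prop:properties}
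The following hold for every decorated link diagram.
\begin{enumerate}[label=(P-\arabic*),leftmargin=*]
\item\label{P:filtered} There is an isomorphism $\CfBN\to\Cf$ such that neither it nor its inverse decreases $\gr_h$ or $\gr_q$. It identifies the minus subcomplexes. For a knot, it sends $g_{\BN}(\pm o)$ to $g(\pm o)$.
\item The complexes $\Ctot[H^{-1}]$ and $\CBN[H^{-1}]\otimes\F[W]$ are isomorphic. In particular, for an $l$-component link the homology is free of rank $2^l$ over $\F[H^{\pm1},W]$, as in \cite[Proposition~5.4]{SSS}.
\item There is an endomorphism $\beta$ of Khovanov homology, of bidegree $(1,0)$, with $\dd_2=\beta\hh_1+\hh_1\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $H=Z=1$ in Theorem~\ref{thm:main}. A term of $\Psi^{\pm1}$ with coefficient $H^iZ^j$ changes the bigrading by $(j,2i)$, which gives the first two claims of (P-1). Setting only $H=1$ identifies $Z$ with $W$, and $H_*(\Ctot/\{H=1\})$ with $H_*(\CfBN)\otimes\F[W]$. For a knot, a class of homological grading zero in this module is determined by its reduction at $W=0$. Since $\Psi$ is the identity modulo $W$, the last claim of (P-1) follows.

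For (P-2), invert $H$ and use $\F[H^{\pm1},Z]=\F[H^{\pm1},W]$. The rank is that of the localized Bar-Natan homology \cite{Tur}.

For (P-3), the coefficient of $Z$ in the chain map equation for $\Psi$ is
\[
H\dd_2+H^2\hh_2=[\dd_1+H\hh_1,\Psi_1].
\]
Write $\Psi_1=\beta+H\beta'+\cdots$. Then $[\dd_1,\beta]=0$ and $\dd_2=[\hh_1,\beta]+[\dd_1,\beta']$.
\end{proof}

\section{Concordance invariants}\label{sec:concordance}

We recall the definitions of \cite[Section~6]{SSS}. A set $\U\subseteq\mathbb Z\times(2\mathbb Z+1)$ is \emph{upright} if it is closed under increasing either coordinate. It is \emph{centered} if it contains $(0,1)$ but not $(0,-1)$. For even $n$, let $\U[n]=\U+(0,n)$. Given a class $\alpha\in H_*(\Cf)$, let $n_\U(\alpha)$ be the largest even $n$ such that $\alpha$ has a representative whose terms all have bigrading in $\U[n]$. Then
\[
s^\U_{\pm o}=n_\U(g(\pm o))+2,\qquad s^\U_{o,-o}=n_\U(g(o)+g(-o)).
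\]
Throughout, $s$ is Rasmussen's invariant over $\F$. The classes $g_{\BN}(\pm o)$ have quantum filtration level $s-1$, and their sum has level $s+1$; see \cite{LS} and \cite[Section~5]{SSS}.

\begin{theorem}\label{thm:upright}
For every knot $K$ and every centered upright set $\U$,
\[
s^\U_o(K)=s^\U_{-o}(K)=s^\U_{o,-o}(K)=s(K).
\]
\end{theorem}

\begin{proof}
By \ref{P:filtered}, we may compute $n_\U$ in $\CfBN$, using the classes $g_{\BN}(\pm o)$. That complex is graded by $\gr_h$, and the classes lie in grading zero. So the part of a representative in grading zero is again a representative. The points of $\U[n]$ with first coordinate zero are the $(0,j)$ with $j\ge n+1$. Hence $n_\U(g(\pm o))=s-2$ and $n_\U(g(o)+g(-o))=s$.
\end{proof}

The variable $W$ thus has no effect on upright sets. It does have an effect on half-planes that slope the other way.

Fix a pointed diagram of $K$. Let $M$ be the minus subcomplex of $\Cf$, with $\gr_q$ raised by one. By \ref{P:filtered} its homology is the filtered reduced Bar-Natan homology, which is one-dimensional. Call a cycle in $M$ \emph{essential} if it is not a boundary.

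\begin{definition}
For $\lambda\in[0,1]$, put $\gr^\lambda=\gr_q-2\lambda\,\gr_h$. Let $M_{\ge t}$ and $M_{>t}$ be the spans of the generators with $\gr^\lambda\ge t$ and $\gr^\lambda>t$. Define
\[
s_\lambda(K)=\max\{t\mid M_{\ge t}\text{ contains an essential cycle}\}.
\]
\end{definition}

For $\lambda>0$ the subspaces $M_{\ge t}$ need not be subcomplexes. The arguments below do not require them to be.

\begin{proposition}\label{prop:new}
The number $s_\lambda(K)$ is a knot invariant, with the following properties.
\begin{enumerate}[label=(S-\arabic*),leftmargin=*]
\item It is continuous and piecewise linear in $\lambda$, and $s_0(K)=s(K)$.
\item If $K_1$ and $K_2$ are joined by a connected oriented cobordism of genus $g$, then $|s_\lambda(K_1)-s_\lambda(K_2)|\le2g$. In particular, $|s_\lambda(K)|\le 2g_4(K)$.
\item $s_\lambda(K_1\#K_2)=s_\lambda(K_1)+s_\lambda(K_2)$.
\end{enumerate}
Thus each $s_\lambda$ is a homomorphism from the smooth concordance group to $\mathbb R$.
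\end{proposition}

\begin{proof}
For a fixed diagram, $s_\lambda$ is a maximum of minima of finitely many affine functions of $\lambda$. By \ref{P:filtered}, $s_0$ is the filtration level of the generator of reduced Bar-Natan homology. This is $s$, since over $\F$ the Bar-Natan complex is the direct sum of two shifted copies of the reduced one \cite{Wig}. This proves (S-1).

For (S-2), straighten an arc on the cobordism joining the two basepoints. The cobordism is then presented by isotopies of $S^2$ and elementary moves away from the basepoint. The maps of \cite[Sections~4 and~5]{SSS} compose to an $\F[H,W]$-linear chain map $f$ between the minus subcomplexes of $\Ctot$, of bidegree $(0,-2g)$.

At $H=1$ and $W=0$, the map $f$ is the restriction of the Bar-Natan cobordism map \cite[Proposition~5.3]{SSS}. That map permutes the classes $g_{\BN}(\pm o)$ \cite{Ras,LS}, one of which generates the reduced homology. So $f$ is a quasi-isomorphism there. The cone of $f$ at $H=1$ is then a finitely generated, free, graded complex over $\F[W]$ that is acyclic modulo $W$. It is therefore contractible. So at $H=W=1$ the map $f$ sends essential cycles to essential cycles.

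A term of $f$ with coefficient $H^iW^j$ changes $\gr^\lambda$ by $2i+2j(1-\lambda)-2g\ge-2g$. Hence $s_\lambda(K_2)\ge s_\lambda(K_1)-2g$, and reversing the cobordism gives the other inequality. The case of an isotopy proves invariance. The crossingless diagram shows that $s_\lambda$ vanishes on the unknot.

For (S-3), form the connected sum at the basepoints, so that $M=M_1\otimes M_2$. No term of $\dd$ on $M$ uses arcs from both summands. Such a configuration would be a non-trivial connected sum along a circle of the starting monomial. In Type E those circles meet only one arc. Types A and C are not connected sums along any circle, so neither are their duals, Types B and D. Thus, with $\phi=\Id+\hh=\prod_c(\Id+h_c)$, the differential of $M$ is
\[
\delta=\dd\otimes\Id+\Id\otimes\dd+\phi\otimes\phi+\Id .
\]
Define an involution $\tau$ on generators by $\tau(v\otimes w)=v\otimes\phi^{\,\gr_h(v)-\gr_q(v)/2}w$. It does not decrease $\gr^\lambda$, because $\hh_k$ raises $\gr^\lambda$ by $2k(1-\lambda)$. The integer $\gr_h-\gr_q/2$ is raised by one by $\dd$ and preserved by $\phi$, and $\phi$ commutes with $\dd$. So, writing $\delta_i$ for the differential of $M_i$,
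\[
\tau\delta\tau=\delta_1\otimes\phi+\Id\otimes\delta_2 .
\]

Put $t_i=s_\lambda(K_i)$, and choose essential cycles $\xi_i\in(M_i)_{\ge t_i}$. By maximality, $\xi_i$ is not the sum of a boundary and an element of $(M_i)_{>t_i}$. So there is a linear functional $\eta_i$ that kills the boundaries and $(M_i)_{>t_i}$, with $\eta_i(\xi_i)=1$. Then $\tau(\xi_1\otimes\xi_2)$ is a cycle in $M_{\ge t_1+t_2}$. The functional $(\eta_1\otimes\eta_2)\tau$ takes the value $1$ on it, and kills the boundaries and $M_{>t_1+t_2}$. Thus the cycle is essential. As $H_*(M)$ is one-dimensional, no essential cycle lies in $M_{>t_1+t_2}$.
\end{proof}

For the example we use the following known data. We have $s(9_{42})=0$ \cite{LS}. Up to mirroring, the reduced Khovanov homology of $9_{42}$ over $\F$ has Poincar\'e polynomial
\[
t^{-4}q^{-6}+t^{-3}q^{-4}+t^{-2}q^{-2}+2t^{-1}+1+q^2+tq^4+t^2q^6 .
\]
By Seed's computation \cite[Section~1 and Appendix~A]{Seed}, its reduced Szab\'o homology $H_*(M,\dd)$ has rank $7$. This agrees with the rank of $\widehat{\mathit{HF}}$ of the branched double cover, an L-space whose first homology has order $7$.

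\begin{proposition}\label{prop:942}
Let $K_n$ be the connected sum of $n$ copies of $9_{42}$. Then $s^\U_*(K_n)=0$ for every centered upright set $\U$, while $|s_1(K_n)|=2n$. In particular, the homomorphisms $s$ and $s_1$ are linearly independent.
\end{proposition}

\begin{proof}
The first claim follows from Theorem~\ref{thm:upright} and the additivity of $s$.

The map $\hh$ preserves $\gr^1$, and $\dd$ lowers it by $2$. For any knot, let $t=s_1$, and let $\xi\in M_{\ge t}$ be an essential cycle with part $\xi_0$ in grading $t$. Then $\dd\xi_0=0$. If $\xi_0=\dd\zeta$ with $\zeta$ in grading $t+2$, then $\xi+(\dd+\hh)\zeta$ is an essential cycle in $M_{>t}$, which is impossible. So $H_*(M,\dd)$ is non-zero in grading $\gr^1=s_1$.

In the polynomial above, eight generators have $\gr^1=2$ and one has $\gr^1=0$. Szab\'o's spectral sequence cancels exactly one pair, and its differentials lower $\gr^1$ by $2$. So $H_*(M,\dd)$ is concentrated in $\gr^1=2$, and $s_1=2$. For the mirror, the same argument gives $s_1=-2$. Now apply (S-3). Since $s$ is non-zero on the trefoil, $s$ and $s_1$ are independent.
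\end{proof}

The bound $g_4(K_n)\ge n$ also follows from the signature. The example shows that $\Ctot$ carries four-ball genus information that exceeds all the bounds $s^\U_*$ by an arbitrarily large amount.

\end{document}
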